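\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact solution of the Chandrasekhar Page angular equation for arbitrary mass and frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Exact eigenfunctions of the angular equation for a Dirac particle of mass $m_e$ and frequency $\omega$ in a Kerr Newman space time are known when $\omega=\pm m_e$. We solve the equation for all other real masses and frequencies and every azimuthal number $m$. Each eigenfunction is a series of scalar spheroidal functions with explicit coefficients. These depend on one auxiliary number $z$, which is the only root of a monotone equation in a known interval. The eigenvalue and the norm follow from the same series. We then determine all eigenfunctions which have a closed form. Apart from the case $\omega=\pm m_e$, they are exactly those with $z=0$. For every $m$ they give new elementary solutions along explicit curves in the plane of the parameters, both for $|\omega|<m_e$ and for $|\omega|>m_e$.
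\end{abstract}

\maketitle

\section{Introduction}

Chandrasekhar and Page showed that the Dirac equation separates in the field of a rotating charged black hole \cite{chandra,page}. In Boyer Lindquist coordinates and natural units this field is
\begin{equation}
ds^2=\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2-\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)-\frac{\sin^2\theta}{\Sigma}\big(a\,dt-(r^2+a^2)d\varphi\big)^2,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2+Q^2$. For a mode proportional to $e^{i(\omega t+m\varphi)}$, where $m$ is half an odd integer, the two angular functions obey
\begin{subequations}\label{cp}
\begin{eqnarray}
\frac{dS_+}{d\theta}+\Big[\tfrac12\cot\theta+a\omega\sin\theta+m\csc\theta\Big]S_+&=&(-\lambda+am_e\cos\theta)S_-,\\
\frac{dS_-}{d\theta}+\Big[\tfrac12\cot\theta-a\omega\sin\theta-m\csc\theta\Big]S_-&=&(\lambda+am_e\cos\theta)S_+.
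\end{eqnarray}
\end{subequations}
This is the form used in \cite{bsw,ranga}; the sign of $\omega$ is opposite in \cite{dg}. The separation constant $\lambda$ is an eigenvalue if there is a nonzero solution with finite norm $\int_0^\pi(|S_+|^2+|S_-|^2)\sin\theta\,d\theta$. We take $a\omega$ and $am_e$ real and of either sign. Exchanging $S_+$ with $S_-$ reverses the signs of $m$, $\omega$ and $\lambda$, so it is enough to consider $m=k+1/2$ with $k=0,1,2,\ldots$

The exact eigenfunctions found so far require $a\omega=\pm am_e$. Suffern, Fackerell and Cosgrove \cite{sfc} showed that their series terminates in this case. Ranganathan \cite{ranga} gave the nodeless solutions in a very simple form, and Dolan and Gair \cite{dg} expressed all the eigenfunctions of this case through Legendre functions. For other parameters there are recurrence relations and perturbation series \cite{sfc,chakra,km,dg}, bounds \cite{bw} and shooting methods \cite{ns}. Current work still relies on truncated continued fractions \cite{murodov}.

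The most complete analytic study is that of Batic, Schmid and Winklmeier \cite{bsw}. They derived a partial differential equation for $\lambda$ whose characteristics are governed by the third Painlev\'e equation. They also introduced \emph{monodromy eigenvalues}, which are the values of $\lambda$ for which no solution contains a logarithm. At these values the solutions are elementary, but they need not be normalizable. Indeed it is shown in \cite{bsw} that monodromy eigenvalues differ from the true eigenvalues when $a\omega$ and $am_e$ are small.

In this paper the restriction $a\omega=\pm am_e$ is removed. The next section gives a new family of elementary eigenfunctions for $m=1/2$. The third section solves the general problem. Every eigenfunction is obtained from the single series (\ref{series}), whose coefficients involve only scalar spheroidal functions, and the result is stated as Theorem \ref{main}. In the fourth section we prove that the series has a closed form for exactly one value of its parameter, and we sum it there for every $m$ (Theorem \ref{closed}). The last section discusses the results and the origin of the methods.

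Throughout, $x=\cos\theta$, a prime denotes $d/dx$, $P=\pm1$, and
\begin{equation}
\nu=a\omega,\quad \mu=Pam_e,\quad \Lambda=P\lambda,\quad \alpha=\nu-\mu,\quad\beta=\nu+\mu,\quad c^2=\mu^2-\nu^2=-\alpha\beta .
\end{equation}
We assume $c\neq0$, and take $c$ on the positive real or the positive imaginary axis.

\section{Elementary solutions of the equations (\ref{cp}) for $m=1/2$}\label{half}

As in \cite{ranga}, put $S_+=T_+/\sin(\theta/2)$ and $S_-=PT_-/\cos(\theta/2)$. Then
\begin{equation}
T_+'-\nu T_+=\frac{\Lambda-\mu x}{1+x}\,T_-,\qquad T_-'+\nu T_-=-\frac{\Lambda+\mu x}{1-x}\,T_+ .
\end{equation}
A finite norm requires $T_+(1)=T_-(-1)=0$. If $\Lambda=-\mu$, the coefficients are constant and $T_\pm''=-c^2T_\pm$. We therefore try $T_\pm=\sin c(1\mp x)$. Since
\[
\sin c(1\pm x)=\sin2c\,\cos c(1\mp x)-\cos2c\,\sin c(1\mp x),
\]
both equations hold precisely when $\mu\sin2c=c$ and $\nu=-\mu\cos 2c$. Thus for every real or imaginary $c$ with $\sin2c\ne0$ we have the eigenfunction
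\begin{subequations}\label{halfsol}
\begin{gather}
S_+=\frac{\sin\!\big(2c\sin^2(\theta/2)\big)}{\sin(\theta/2)},\qquad
S_-=P\,\frac{\sin\!\big(2c\cos^2(\theta/2)\big)}{\cos(\theta/2)},\\
a\omega=-c\cot2c,\qquad am_e=\frac{Pc}{\sin2c},\qquad\lambda=-am_e .
\end{gather}
\end{subequations}
For example, $\lambda=-\pi/4$ is an exact eigenvalue at $\omega=0$, $am_e=\pi/4$. Imaginary $c$ gives $|\omega|>m_e$. Real $c$ gives $|\omega|<m_e$, and $S_+$ has $n$ nodes when $n\pi<2c<(n+1)\pi$. So there are infinitely many curves of elementary solutions, and they include arbitrarily excited states.

\section{Solution of the equations (\ref{cp}) for arbitrary $m=k+1/2$}\label{general}

\subsection{Reduction to one equation}

Let $N=k+1$ and
\begin{equation}\label{sub}
S_+=\sin^k\theta\,\sin(\theta/2)\,f(x),\qquad S_-=P\sin^k\theta\,\cos(\theta/2)\,g(x).
\end{equation}
The equations (\ref{cp}) become
\begin{equation}\label{sys}
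(1-x)(f'-\nu f)-Nf=(\Lambda-\mu x)g,\qquad (1+x)(g'+\nu g)+Ng=-(\Lambda+\mu x)f,
\end{equation}
and the norm is $\frac12\int_{-1}^1(1-x^2)^k[(1-x)|f|^2+(1+x)|g|^2]dx$.

The point $x=1$ is a regular singularity with exponents $0$ and $-N$. For the vector $Y=(f,g)$ the Frobenius method gives a basis
\begin{equation}\label{frob}
Y_0(x),\qquad Y_1(x)=\mathrm{const}\cdot Y_0(x)\log(1-x)+(1-x)^{-N}H(x),
\end{equation}
where $Y_0$ and $H$ are holomorphic at $1$, $Y_0(1)=(\mu-\Lambda,N)$ and $H(1)=(1,0)$. Only multiples of $Y_0$ have finite norm near $x=1$. The involution $(JY)(x)=(g(-x),f(-x))$ preserves (\ref{sys}) and carries these statements over to $x=-1$.

The eigenfunctions are therefore the nonzero entire solutions of (\ref{sys}). Such a solution is unique up to a factor, so $JY=\pm Y$. For exactly one choice of $P$ we have $g(x)=f(-x)$, and (\ref{sys}) reduces to
\begin{equation}\label{E}
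(1-x)\big[f'(x)-\nu f(x)\big]-Nf(x)=(\Lambda-\mu x)f(-x).
\end{equation}
We call a nonzero entire solution of (\ref{E}) a \emph{state}. A state has $f(-1)=g(1)\neq0$ by (\ref{frob}), and $f(0)=g(0)\ne0$ because $0$ is an ordinary point. Setting $x=1$ and $x=0$ in (\ref{E}) gives
\begin{equation}\label{params}
\Lambda=\mu-N\frac{f(1)}{f(-1)},\qquad \beta=\frac{f'(0)}{f(0)}+N\frac{f(1)}{f(-1)}-N .
\end{equation}
The solutions of \cite{ranga} correspond to $f=1$, which is a state for every $k$ when $\beta=0$.

The plan is to fix $c$ and find together the states for all $\Lambda,\mu,\nu$ with $\mu^2-\nu^2=c^2$. These three constants are allowed to be complex until subsection \ref{eigen}.

\subsection{Behaviour in the complex plane}

For integers $j,n\ge0$ let $\psi_n^j$ be the real solutions of
\begin{equation}\label{sph}
(1-x^2)\psi''-2(j+1)x\psi'+(\chi_n^j-c^2x^2)\psi=0
\end{equation}
which are regular at both $x=\pm1$, ordered by increasing $\chi_n^j$ and normalized by $\int_{-1}^1(1-x^2)^j(\psi_n^j)^2dx=1$. Then $(1-x^2)^{j/2}\psi^j_n$ is the ordinary angular spheroidal function of order $j$ and degree $j+n$ \cite{ms}. The function $\psi_n^j$ is entire and has parity $(-1)^n$. The exponents of (\ref{sph}) at $\pm1$ are $0$ and $-j$, so $\psi_n^j(1)\ne0$.

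The $\psi_n^j$ are the zonal eigenfunctions of $-\nabla^2+c^2x^2$ on the sphere of dimension $2j+2$. Hence they are complete for each $j$. The expansion of a smooth function converges uniformly on $[-1,1]$ and may be differentiated term by term inside the interval.

On the cut plane $\Omega=\mathbb C\setminus[-1,1]$ define the odd function
\begin{equation}
\ell(x)=\frac1{2\pi ic}\int_{-1}^1\frac{dy}{x-y}=\frac1{2\pi ic}\log\frac{x+1}{x-1}.
\end{equation}
For a complex number $z$, let $V_z(j_+,j_-;d)$ be the space of entire functions $F$ which can be written as $F=F^++F^-$, with $F^\pm$ holomorphic in $\Omega$, in such a way that:
\begin{itemize}
\item[(a)] $(\pm x)^{d}e^{\mp icx}F^\pm(x)$ is holomorphic at infinity, with value $C_\pm(F)$ there;
\item[(b)] $F^\circ=F^+-z\ell F$ extends to a meromorphic function on $\mathbb C$, whose only possible poles are at $1$ and $-1$, of orders at most $j_+$ and $j_-$.
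\end{itemize}
The splitting is unique because $e^{2icx}$ is not meromorphic at infinity. If $F\neq0$, the jump of $F^+$ across the cut determines $z$. The reflection $(RF)(x)=F(-x)$ has $(RF)^\pm=RF^\mp$ and $(RF)^\circ=R(F-F^\circ)$. It therefore preserves $z$ and exchanges $j_+$ with $j_-$ and $C_+$ with $C_-$.

We write $U_z=V_z(N,k;N)$ and $w(x)=(1-x)^N(1+x)^k$. For $F\in U_z$ put
\begin{equation}
A(F)=C_++C_-,\qquad B(F)=ic\,(C_+-C_-),\qquad \rho(F)=-2\pi ic\,(wF^\circ)(1).
\end{equation}
We now show that every state $f$ satisfies
\begin{equation}\label{stateclass}
f\in U_z\ \text{ for some } z,\qquad \rho(f)\neq0,\qquad A(f)\ne0,\qquad B(f)=\beta A(f).
\end{equation}

Let $Y=(f,Rf)$, and let $\tilde Y$ be the solution of (\ref{sys}) with $\tilde Y(0)=(1,-1)$, so that $J\tilde Y=-\tilde Y$. Near $x=1$, $\tilde Y$ is $\eta Y\log(1-x)$ plus a meromorphic function, for some constant $\eta$. Applying $J$, its logarithmic part near $x=-1$ is $-\eta Y\log(1+x)$. Hence $\tilde Y-\eta Y\log[(1-x)/(1+x)]$ is meromorphic in the whole plane. It follows that every solution of (\ref{sys}) is single valued in $\Omega$, and equals a multiple of $\ell Y$ plus a meromorphic function. By (\ref{frob}), the first component of that function has poles of order at most $N$ at $1$ and at most $k$ at $-1$.

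To study infinity put $p=(f+g)/2$, $q=(f-g)/2$ and $L=\Lambda-\mu$. Then (\ref{sys}) reads
\begin{equation}\label{pq}
p'=\alpha q+\frac{(N+L)xp+(N-L)q}{1-x^2},\qquad q'=\beta p+\frac{(N+L)p+(N-L)xq}{1-x^2}.
\end{equation}
Since $\alpha\ne0$ we can eliminate $q$. This gives an equation with rational coefficients of the form
\begin{equation}\label{inf}
p''+\big[2N/x+O(x^{-2})\big]p'+\big[c^2+O(x^{-2})\big]p=0 .
\end{equation}
Such an equation has a solution $p^+\sim x^{-N}e^{icx}$, uniformly in a sector of opening $3\pi-\delta$ for any $\delta>0$ (\cite{olver}, Chapter 7, Section 2). The sector covers every direction and $p^+$ is single valued. So $x^Ne^{-icx}p^+$ is bounded near infinity, and hence holomorphic there.

By (\ref{pq}) the companion function is $q^+\sim(ic/\alpha)x^{-N}e^{icx}$. The solutions $Y^+=(p^++q^+,p^+-q^+)$ and $JY^+$ are independent. As $JY=Y$, we have $Y=Y^++JY^+$ after rescaling $Y$. Thus $f\in U_z$ for some $z$, with $C_\pm=1\pm ic/\alpha$, which gives $A=2$ and $B=2\beta$. Finally $Y^+$ is not a multiple of $Y$, so by (\ref{frob}) the pole of $f^\circ$ at $1$ has order exactly $N$. This proves (\ref{stateclass}).

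The same two steps apply to (\ref{sph}). Here $\tilde Y$ is replaced by the solution of parity opposite to that of $\psi_n^j$, and the equation already has the form (\ref{inf}) with $j+1$ in place of $N$. Hence there are numbers $z_n^j$ such that
\begin{equation}\label{psiclass}
\psi_n^j\in V_{z_n^j}(j,j;j+1),\qquad C_-(\psi_n^j)=(-1)^nC_+(\psi_n^j)\neq0 .
\end{equation}
These numbers are given by
\begin{equation}\label{zn}
z_n^j=\int_{-\infty}^{\infty}\Big(1-\frac{s^2}{c^2}\Big)^{j}\,\psi_n^j(s/c)^2\,ds .
\end{equation}
To see this, put $x=s/c$ and $v=(1-x^2)^j$, and drop the indices. Move the path so that it passes the cut on the side $\mathrm{Im}\,s>0$, and write $\psi^2=\psi\psi^++\psi\psi^-$. The function $v\psi\psi^\pm$ is $O(x^{-2})$ for $\pm\mathrm{Im}\,s\ge0$. So the first term integrates to zero, and the second can be closed clockwise around the cut. It gives $-c\oint v\psi\psi^-dx=c\oint v\psi\psi^+dx=cz_n^j\oint v\psi^2\ell\,dx=z_n^j$, where $\oint$ is anticlockwise.

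Equation (\ref{zn}) shows that the $z_n^j$ are real and that
\begin{equation}\label{signs}
(-1)^nz_n^j>0\quad\text{if } c^2<0,\qquad\qquad(-1)^j(z_n^j-c)>0\quad\text{if } c^2>0 .
\end{equation}
We write $Z^j=\{z_0^j,z_1^j,\ldots\}$ and $Z=Z^k\cup Z^{N}$.

\subsection{Three integral identities}

Let $F$ and $G$ belong to spaces of the above type, with parameters $z,d$ and $\tilde z,\tilde d$. For a polynomial $v$ consider $W=v(F^+G-FG^+)$. By (a),
\[
W=v(F^+G^--F^-G^+)=v\,x^{-d-\tilde d}\Big[(-1)^{\tilde d}C_+(F)C_-(G)-(-1)^dC_-(F)C_+(G)+O(1/x)\Big].
\]
By (b), $W=(z-\tilde z)\ell vFG+v(F^\circ G-FG^\circ)$. Integrating $W$ round a large circle gives
\begin{equation}\label{pair}
\frac{z-\tilde z}{2\pi ic}\int_{-1}^1vFG\,dx+\sum_{x=\pm1}\mathrm{Res}\;v(F^\circ G-FG^\circ)=\text{coefficient of }1/x\text{ in }W\text{ at infinity}.
\end{equation}
We apply this to $F\in U_z$ in three ways.

For $G=\psi_n^k$ and $v=(1-x^2)^k$ we have $W=O(x^{-2})$, and the only residue comes from $F^\circ$ at $x=1$. Hence
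\begin{equation}\label{I1}
(z_n^k-z)\int_{-1}^1(1-x^2)^kF\psi_n^k\,dx=\rho(F)\,\psi_n^k(1).
\end{equation}

For $G=\psi_n^N$ and $v=(1-x^2)^N$ there are no residues, and the right side of (\ref{pair}) is $-C_+(G)[C_-(F)+(-1)^nC_+(F)]$. Hence, with constants $\kappa_n\neq0$,
\begin{equation}\label{I2}
(z_n^N-z)\int_{-1}^1(1-x^2)^NF\psi_n^N\,dx=
\begin{cases}\kappa_nA(F),&n\text{ even},\\ \kappa_nB(F),&n\text{ odd}.\end{cases}
\end{equation}

For $G\in U_{\tilde z}$ and $v=w$ there are again no residues, and the right side of (\ref{pair}) is $C_+(F)C_-(G)-C_-(F)C_+(G)$. Hence
\begin{equation}\label{I3}
(z-\tilde z)\int_{-1}^1wFG\,dx=\pi\big[B(F)A(G)-A(F)B(G)\big].
\end{equation}

For a state, none of $\rho$, $A$, $B$ vanishes, by (\ref{stateclass}) and $\beta\ne0$. So (\ref{I1}) and (\ref{I2}) show that $z\notin Z$. Moreover (\ref{I1}) gives every coefficient in the expansion of the state. Up to a factor it must be
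\begin{equation}\label{series}
\boxed{\;f(x;z)=\sum_{n=0}^\infty\frac{\psi_n^k(1)\,\psi_n^k(x)}{z_n^k-z}\;}
\end{equation}

\subsection{Construction of the states}

We now prove the converse, that (\ref{series}) is a state for every $z\notin Z$.

The first step is to show that it belongs to $U_z$. For $F\in U_z$ put $u=wF$, and define $\Pi_\pm$ by
\begin{equation}\label{cauchy}
wF^\pm(x)=e^{\pm icx}\Big[\Pi_\pm(x)\pm\frac{z}{2\pi ic}\int_{-1}^1\frac{e^{\mp icy}u(y)}{x-y}\,dy\Big].
\end{equation}
By (b) the $\Pi_\pm$ are entire, and by (a) they are polynomials of degree at most $k$. Adding the two equations gives
\begin{equation}\label{IE}
u(x)-z\int_{-1}^1\frac{\sin c(x-y)}{\pi c(x-y)}\,u(y)\,dy-\Pi_+(x)e^{icx}-\Pi_-(x)e^{-icx}=0,
\end{equation}
and letting $x\to1$ in the first of them gives
\begin{equation}\label{rho}
\rho(F)=-e^{ic}\Big[2\pi ic\,\Pi_+(1)+z\int_{-1}^1\frac{e^{-icy}u(y)}{1-y}\,dy\Big].
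\end{equation}

Let $X\subset C^N[-1,1]$ consist of the functions with zeros of order at least $N$ at $1$ and at least $k$ at $-1$. It has codimension $2N-1$. If $u\in X$ satisfies (\ref{IE}) on $[-1,1]$ with polynomials $\Pi_\pm$ of degree at most $k$, then $u$ extends to an entire function, and (\ref{cauchy}) shows that $u/w\in U_z$. So the elements of $U_z$ correspond one to one to such triples $(u,\Pi_+,\Pi_-)$.

Let $\mathcal T(z):X\oplus\mathbb C^{2N}\to C^N[-1,1]\oplus\mathbb C$ send a triple to the left side of (\ref{IE}) together with the right side of (\ref{rho}). It is affine in $z$ and differs by a compact operator from the map $(u,\Pi_+,\Pi_-)\mapsto(u,0)$. It is therefore a Fredholm operator of index $2N-(2N-1)-1=0$. Its kernel consists of the $F\in U_z$ with $\rho(F)=0$. By (\ref{I1}) and completeness, the kernel is trivial for $z\notin Z^k$. For $z=z_n^k$ it contains $\psi_n^k$.

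Thus for $z\notin Z^k$ the space $U_z$ is one dimensional, and is spanned by an element with $\rho=1$. By (\ref{I1}) this element is (\ref{series}). A holomorphic family of Fredholm operators which is invertible at one point is invertible off a discrete set, and its inverse is meromorphic \cite{ggk}. Hence $f(\cdot\,;z)$ is meromorphic in $z$. So are its values of $A$ and $B$, which are fixed combinations of the coefficients of $\Pi_\pm$. Also, since the kernels are finite dimensional, $|z_n^k|\to\infty$ as $n\to\infty$. This holds for every $k$.

The second step is to derive (\ref{E}). Let $z\notin Z$ and $f=f(\cdot\,;z)$. If $A(f)$ or $B(f)$ vanished, (\ref{I2}) would make $f$ odd or even. Then $f=\pm Rf$ would lie in $V_z(k,N;N)$, contrary to $\rho(f)=1$. We may therefore define $\nu$ and $\mu$ by
\begin{equation}\label{beta}
\nu+\mu=\beta(z):=\frac{B(f)}{A(f)},\qquad \nu-\mu=-\frac{c^2}{\beta(z)} .
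\end{equation}
With $\Lambda$ still to be chosen, consider the entire function
\[
G=(1-x)(f'-\nu f)-Nf-(\Lambda-\mu x)Rf .
\]
Define $G^\pm$ by the same expression with $f^\pm$ and $(Rf)^\pm$. At infinity,
\[
G^\pm=x(\pm x)^{-N}e^{\pm icx}\big[(\nu\mp ic)C_\pm(f)+\mu C_\mp(f)+O(1/x)\big].
\]
The two constants in the brackets have sum $\beta A-B$ and difference $(\alpha B+c^2A)/(ic)$. Both vanish by (\ref{beta}), so $G$ satisfies (a) with $d=N$. Next,
\[
G^\circ=(1-x)\big[(f^\circ)'-\nu f^\circ\big]-Nf^\circ-(\Lambda-\mu x)(Rf)^\circ+\frac{zf}{\pi ic\,(1+x)} .
\]
At $x=1$ the poles of order $N$ in $(1-x)(f^\circ)'$ and $Nf^\circ$ cancel, and the remaining terms have order at most $k$. At $x=-1$ every term has a pole of order at most $N$. The order of $(Rf)^\circ$ there is exactly $N$, because $\rho(f)\ne0$. So one value of $\Lambda$ cancels the pole of order $N$. For this value $G\in U_z$ and $\rho(G)=0$. Hence $G=0$, which is (\ref{E}).

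The states with a given $c$ are thus in one to one correspondence, up to factors, with the points $z\notin Z$. The function $\beta(z)$ is meromorphic, and it can be evaluated by inserting (\ref{series}) in (\ref{params}).

\subsection{The eigenvalues}\label{eigen}

It remains to find the $z$ at which $\beta(z)$ has a prescribed real value. If $F\in U_z$, then $F^*(x)=\overline{F(\bar x)}$ lies in $U_{\bar z}$. Conjugation preserves the two parts $F^\pm$ when $c^2<0$ and exchanges them when $c^2>0$. It follows that
\[
A(F^*)=\sigma\overline{A(F)},\qquad B(F^*)=\sigma\overline{B(F)},
\]
where $\sigma=1$ for $c^2<0$ and $\sigma=(-1)^N$ for $c^2>0$. For $F=f(\cdot\,;z)$ and $G=F^*$, equation (\ref{I3}) becomes
\begin{equation}
\mathrm{Im}\,z\int_{-1}^1w|F|^2dx=\pi\sigma|A|^2\,\mathrm{Im}\,\beta(z).
\end{equation}
So, for $z\notin Z$, $\beta(z)$ is real if and only if $z$ is real.

Let $z_*$ be any real number. Multiply $f(\cdot\,;z)$ by the power of $z-z_*$ which makes it holomorphic and nonzero at $z_*$, and call the product $F_z$. It is real for real $x$ and $z$, and $F_{z_*}\in U_{z_*}$ by (\ref{IE}). Letting $z\to\tilde z=z_*$ in (\ref{I3}) gives
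\begin{equation}\label{mono}
\pi\Big(A\frac{dB}{dz}-B\frac{dA}{dz}\Big)_{z_*}=\int_{-1}^1wF_{z_*}^2\,dx>0,
\end{equation}
where $A$ and $B$ refer to $F_z$. They therefore do not vanish together at $z_*$. Since $A^2=\sigma|A|^2$ on the real axis, $\sigma\beta(z)$ is strictly increasing between its poles.

Off $Z$ the function $\beta$ is finite and nonzero. At $z_*=z_n^N$, equation (\ref{I2}) gives $A=0$ for even $n$ and $B=0$ for odd $n$. At $z_*=z_n^k$, equation (\ref{I3}) with $G=\psi_n^k$, together with (\ref{psiclass}), gives $B=0$ for even $n$ and $A=0$ for odd $n$. The poles of $\beta$ are therefore exactly
\begin{equation}\label{poles}
z_1^k,\ z_3^k,\ z_5^k,\ \ldots\qquad\text{and}\qquad z_0^{k+1},\ z_2^{k+1},\ z_4^{k+1},\ \ldots,
\end{equation}
and the remaining points of $Z$ are its zeros. By (\ref{signs}), one of the sequences (\ref{poles}) tends to $+\infty$ and the other to $-\infty$. Between two neighbouring poles $\beta$ takes every real value once.

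The norm also follows from (\ref{mono}). For $f=f(\cdot\,;z)$ and $g=Rf$, the Wronskian of (\ref{sys}) shows that $(1-x^2)^N(f^+g-fg^+)$ is constant. Its value at infinity is $C_+^2-C_-^2=AB/(ic)$, and its value at $x=1$ is $-f(-1)/(\pi ic)$. Hence $\pi A^2=-f(-1)/\beta$, while (\ref{mono}) says that the norm $\int_{-1}^1 wf^2dx$ equals $\pi A^2\,d\beta/dz$. We have proved the following.

\begin{theorem}\label{main}
Let $m=k+1/2$ with $k\geq0$, and let $a\omega$ and $am_e$ be real with $c^2=a^2(m_e^2-\omega^2)\neq0$. Define $z_n^j$ by (\ref{zn}) and $f(x;z)$ by (\ref{series}). The points (\ref{poles}) divide the real axis into bounded intervals. In each interval, and for each $P=\pm1$, the equation
\begin{equation}\label{secular}
\beta(z)\equiv\frac{f'(0;z)}{f(0;z)}+(k+1)\Big[\frac{f(1;z)}{f(-1;z)}-1\Big]=a\omega+Pam_e
\end{equation}
has exactly one root, its left side being strictly monotone there. For this root
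\begin{subequations}\label{result}
\begin{eqnarray}
S_+&=&\sin^k\theta\,\sin(\theta/2)\,f(\cos\theta;z),\\
S_-&=&P\sin^k\theta\,\cos(\theta/2)\,f(-\cos\theta;z),\\
\lambda&=&am_e-P(k+1)\,\frac{f(1;z)}{f(-1;z)}
\end{eqnarray}
\end{subequations}
are an eigenfunction and its eigenvalue for the equations (\ref{cp}), and
\begin{equation}
\int_0^\pi(S_+^2+S_-^2)\sin\theta\,d\theta=-\frac{f(-1;z)}{\beta(z)}\,\frac{d\beta}{dz}.
\end{equation}
Up to a constant factor, every eigenfunction is obtained in this way exactly once.
\end{theorem}

\section{All solutions in closed form}\label{elem}

We give ``closed form'' its usual wide meaning. A function is \emph{Liouvillian} if it can be built from rational functions of $x$ by finitely many algebraic operations, exponentials and indefinite integrals. If a second order linear equation with rational coefficients has a nonzero Liouvillian solution, then it has a nonzero solution whose logarithmic derivative is algebraic \cite{kovacic}.

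Suppose that an eigenfunction with $z\neq0$ is Liouvillian. Then so is the even part $p$ of $f$, which is a nonzero solution of (\ref{inf}). Some nonzero combination $y=\eta_1p+\eta_2p^+$ must then have $y'/y$ algebraic. Now $p^+-z\ell p$ is meromorphic, so $n$ circuits round $x=1$ change $y$ into $y-n\eta_2zp/c$. If $\eta_2\ne0$, no two of these functions are proportional, and $y'/y$ has infinitely many branches. Hence $\eta_2=0$, and $p'/p$ is algebraic and single valued, and so rational. But $p(x)$ is a multiple of $p^+(x)+p^+(-x)$. Thus $p'/p$ tends to $ic$ along the ray $icx\to+\infty$ and to $-ic$ along the opposite ray, which is impossible for a rational function. No eigenfunction with $z\ne0$ is therefore Liouvillian.

For $z=0$ the integral in (\ref{IE}) disappears. Then $wf$ is a combination of the $2N$ entries of the row
\[
\mathbf e(x)=(\cos cx,\ \sin cx,\ x\cos cx,\ x\sin cx,\ \ldots,\ x^k\cos cx,\ x^k\sin cx),
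\]
subject to the $2N-1$ conditions which define $X$. When $0\notin Z$ the space $U_0$ is one dimensional, so these conditions are independent. Up to a constant factor,
\begin{equation}\label{det}
f(x;0)=\frac{\det\big[\mathbf e(x);\ \mathbf e(1),\mathbf e'(1),\ldots,\mathbf e^{(k)}(1);\ \mathbf e(-1),\mathbf e'(-1),\ldots,\mathbf e^{(k-1)}(-1)\big]}{(1-x)^{k+1}(1+x)^k},
\end{equation}
where the rows of the determinant are listed in order.

We must still decide when $0\in Z$. By (\ref{signs}) this never happens for $c^2<0$. For real $c$ it can happen only through $0\in Z^j$, where $j$ is the odd one of $k$ and $k+1$. Now $0\in Z^j$ means that $\mathcal T(0)$, formed with $j$ in place of $k$, has a kernel. By (\ref{rho}) and $u(1)=0$, an element of the kernel has $\Pi_+(1)=\Pi_-(1)=0$. Dividing by $1-x$, we see that a kernel exists exactly when some nonzero combination of $x^n\cos cx$ and $x^n\sin cx$, $0\le n<j$, has zeros of order at least $j$ at both $1$ and $-1$.

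Let $D_j(c)$ be the determinant of these $2j$ linear conditions. It is an entire function of $c$, and by (\ref{signs}) it does not vanish on the positive imaginary axis. Its real zeros are therefore isolated. For example $D_1=\pm\sin2c$. This completes the classification.

\begin{theorem}\label{closed}
Under the assumptions of Theorem \ref{main}, an eigenfunction is Liouvillian if and only if $z=0$, and it is then elementary. Fix $m$ and $P$, and let $j$ be the odd one of $k$ and $k+1$. For every imaginary $c\ne0$, and every real $c\neq0$ with $D_j(c)\neq0$, there is exactly one such eigenfunction on the hyperbola $(am_e)^2-(a\omega)^2=c^2$. It is given, with its eigenvalue, by (\ref{result}) and (\ref{det}). It occurs at
\begin{equation}
a\omega=\frac12\Big[\beta(0)-\frac{c^2}{\beta(0)}\Big],\qquad am_e=\frac P2\Big[\beta(0)+\frac{c^2}{\beta(0)}\Big],
\end{equation}
where $\beta(0)$ is the elementary function of $c$ obtained by inserting (\ref{det}) in the left side of (\ref{secular}). If $D_j(c)=0$, there is no such eigenfunction on the hyperbola.
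\end{theorem}

For $c=0$ all eigenfunctions are elementary \cite{sfc,dg}, so the list of closed form eigenfunctions is now complete. For $m=1/2$, equation (\ref{det}) gives $f=\sin c(1-x)/(1-x)$ and $\beta(0)=c\tan c$, and we recover (\ref{halfsol}).

The determinants can be avoided by raising $m$ one step at a time. If $f$ is a state for $k$ with parameter $z$, put
\begin{equation}\label{raise}
\tilde f(x)=\frac{f(1)f(-x)-f(-1)f(x)}{1-x}.
\end{equation}
The numerator vanishes at $x=1$ and lies in $V_z(N,N;N)$. So $\tilde f$ lies in $V_z(N+1,N;N+1)$, which is the space $U_z$ for $k+1$, and $\rho(\tilde f)=-2f(-1)\rho(f)\ne0$. Hence $\tilde f$ is a state for $k+1$, with the same $c$ and $z$, provided $z\notin Z^{k+2}$. Applied to (\ref{halfsol}), this gives all the closed form solutions with $c\neq0$ for $m=3/2$:
\begin{subequations}\label{three}
\begin{gather}
f=\frac1{1-x}\Big[2c\,\frac{\sin c(1+x)}{1+x}-\sin2c\,\frac{\sin c(1-x)}{1-x}\Big],\qquad\lambda=\frac{2Pc}{\sin2c}-am_e,\\
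a\omega+Pam_e=c\cot c\;\frac{2c-\sin2c}{2c+\sin2c},\qquad a\omega-Pam_e=-c\tan c\;\frac{2c+\sin2c}{2c-\sin2c},
\end{gather}
\end{subequations}
where again $\sin2c\ne0$.

\section{Discussion}

The basis in (\ref{series}) depends on the mass and the frequency only through $a^2(m_e^2-\omega^2)$. It is the angular basis of a \emph{scalar} particle with the same mass and frequency. In the spherical basis of \cite{dg}, the coefficients have to be found from a recurrence separately for each eigenvalue. Here one set of scalar functions, of the single order $m-1/2$, gives all the spinor eigenfunctions on a whole hyperbola of parameters. The order $m+1/2$ is needed only to locate the intervals (\ref{poles}). The case $m_e=0$ is included, so the spheroidal harmonics of spin weight $1/2$ are solved in the same way.

The number $z$ measures the logarithm in the second solution of (\ref{sys}). Thus $z=0$ means that the eigenvalue is also a monodromy eigenvalue in the sense of \cite{bsw}. Theorem \ref{closed} shows that the two kinds of eigenvalue do coincide, although not near the origin, and it finds every coincidence with $c\ne0$. As $c\to0$, the curves (\ref{halfsol}) and (\ref{three}) cross the lines $a\omega=\pm am_e$ at $a\omega=-m$, where the eigenfunctions reduce to those of \cite{ranga}.

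Several of the tools come from other subjects.
\begin{itemize}
\item The absence of a Stokes phenomenon at the eigenvalues, which is the content of (a), is known for the prolate spheroidal equation \cite{frrt}.
\item The integrals (\ref{zn}) occur in the double orthogonality of spheroidal functions \cite{sp,rhodes}. For $k=0$ and real $c$, the numbers $c/z_n^0$ are the concentration eigenvalues of Slepian and Pollak. The series (\ref{series}) is then the resolvent of the kernel $\sin c(x-y)/[\pi c(x-y)]$, evaluated at $y=1$. Differential equations for this resolvent are familiar in random matrix theory \cite{jmms,tw}.
\item Deducing a differential equation from the uniqueness of the solution of an integral equation is Latta's method \cite{latta}.
\item Equation (\ref{raise}) is an analogue of Christoffel's formula for orthogonal polynomials.
\end{itemize}
The closest work in technique is that of Atas and Bogomolny \cite{ab}. From an integral equation with a Bessel kernel they obtained a system of the form (\ref{pq}) with $0<N<1$, and they expanded one particular solution, singular at the end points, in spheroidal functions. Schmid \cite{schmid} has embedded the scalar spheroidal equation in a first order system in order to study its eigenvalues. Neither work treats the spectrum of (\ref{cp}). To our knowledge Theorems \ref{main} and \ref{closed}, and the eigenfunctions (\ref{halfsol}), (\ref{det}) and (\ref{three}), are new.

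The general solution is exact but transcendental. For prescribed $\omega$ and $m_e$ one still has to solve the monotone equation (\ref{secular}), and Theorem \ref{closed} shows that higher functions cannot be avoided in the eigenfunctions. We have also used real $c^2$, both for completeness of the basis and for locating the roots. The complex frequencies of quasinormal modes are therefore not covered, and the radial equations remain a separate problem.

\end{document}
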